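\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cent}{\mathbf{C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title[Growth in solvable subgroups: a short proof]
{Growth in solvable subgroups of $\GL_r(\Z/p\Z)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill and Helfgott showed that a slowly growing set $A$ in a solvable subgroup
of $\GL_r(\Z/p\Z)$ is essentially nilpotent, modulo a unipotent normal
subgroup all of whose elements are short words in $A$. We give a short,
elementary proof of their theorem, including the polynomial bounds and the
normality of both subgroups involved. The proof is an induction on the order of
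a derived subgroup. It uses no algebraic groups, Lie algebras or root
decompositions, and it treats all primes alike.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a solvable group may fail to grow because it is close to a subgroup,
or because it resembles a progression in a nilpotent group. Gill and Helfgott
\cite[Thm.~1]{GH} proved that, for linear groups over a prime field, slow growth
is always explained by a subgroup together with a nilpotent quotient. Our purpose
is to give a short proof of this result.

For a subset $A$ of a group, $A_k$ denotes the set of products of $k$ elements of
$A\cup A^{-1}\cup\{1\}$. The notation $O_r(1)$ stands for a quantity bounded in
terms of $r$ alone.

\begin{thm}[Gill--Helfgott]\label{t:main}
Let $p$ be a prime and $C\geq 1$. Suppose that $A\subseteq\GL_r(\Z/p\Z)$
generates a solvable group. Then one of the following holds:
\begin{enumerate}
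\item\label{i:grow} $|A_3|\geq C|A|$;
\item\label{i:struct} there are normal subgroups $U\leq S$ of $\langle A\rangle$
and an integer $k=O_r(1)$ such that
\begin{itemize}
\item $U$ is unipotent and $S/U$ is nilpotent,
\item $U\subseteq A_k$, and
\item $|A_k\cap S|\geq (2C)^{-O_r(1)}|A|$.
\end{itemize}
\end{enumerate}
If $C\geq\sqrt2$, or if $A_2\neq\langle A\rangle$, then $2C$ may be replaced
by $C$.
\end{thm}

The statement in \cite{GH} has $C$ in place of $2C$ in all cases. In the one
degenerate case that we have excluded, a constant factor is necessary. Indeed, let
$A$ be the group of permutation matrices in $\GL_3(\Z/5\Z)$. Then (\ref{i:grow})
fails for every $C>1$, however close to $1$, while $U$ must be trivial and so
$|S|\leq |A|/2$.

We deduce Thm.~\ref{t:main} from a statement about abstract finite groups.

\begin{thm}\label{t:abstract}
Let $G$ be a finite group whose derived subgroup $G'$ has order $p^n$, with $p$
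prime. Let $A$ generate $G$, and suppose that $|A_3|\leq C|A|$, where $C\geq 2$.
Then there are normal subgroups $H\leq S$ of $G$ and an integer $k=O_n(1)$ such
that
\begin{itemize}
\item $H\leq G'$ and $S/H$ is nilpotent,
\item $H\subseteq A_k$, and
\item $A$ meets at most $C^k$ cosets of $S$.
\end{itemize}
\end{thm}

\subsection{Methods and structure of the paper}

We never try to identify the subgroup $H$ in advance. If a bounded power of $A$
contains \emph{any} non-trivial normal subgroup of $G$ lying in $G'$, we factor
it out and finish by induction. We may therefore assume that there is no such
subgroup, and this turns out to be a strong assumption.

Take a minimal normal subgroup $V$ of $G$ in the centre of $G'$, and let
$H\leq S$ be the subgroups obtained by induction from $G/V$. The centralizer of
$H$ in $S$ is normal and nilpotent, so it is enough to show that $A$ meets few of
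its cosets. Our assumption has two consequences. First, an element of $A_2$ that
centralizes $V$ centralizes all of $H$; thus only the action on $V$ matters.
Second, either $A_2\cap S$ centralizes $V$, or some short word in $A$ is a
non-trivial element of $V$. In the latter case a sum-product argument shows that
$A$ induces few automorphisms of $V$.

The counting arguments are in \S\ref{s:background}. In \S\ref{s:reduction} we
deduce Thm.~\ref{t:main} from Thm.~\ref{t:abstract}. The two consequences just
described are established in \S\ref{s:capture}, and the induction is carried out
in \S\ref{s:proof}. Beyond elementary group theory, we quote only two classical
theorems, due to Mal'cev and Fitting; both are stated in \S\ref{s:reduction}.

\subsection{Generalizations}

The primality of the field is used only to bound $n$ in Thm.~\ref{t:abstract}.
Over a field of order $p^e$, the same proof gives constants depending on $r$ and
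$e$. Eberhard, Murphy, Pyber and Szab\'o \cite{EMPS} have proved a theorem that is
uniform over all fields and does not assume solvability. We do not recover that
theorem, nor do we revisit the two extensions in \cite[\S1.1]{GH}.

\subsection{Relation to the previous literature}

The proof in \cite{GH} places $A$ in a suitable algebraic group by means of the
exponential map, and then captures the root subgroups by a descent along the lower
central series of the unipotent radical. The solvable part of \cite{EMPS} works
with finite groups instead. It uses a more general descent, a growth lemma for
bilinear maps, and a pigeonhole argument to remove small roots and obtain
normality. Here two short lemmas, Lem.~\ref{l:central} and Lem.~\ref{l:engel},
take the place of these steps, and normality is built into the induction.

The closest model for our induction is the argument of Breuillard and Green
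\cite{BG} for solvable subgroups of $\GL_r(\mathbb{C})$. They work modulo the
corner subgroup of the triangular group and ask whether a bounded power of $A$
meets that subgroup non-trivially; if so, they use a sum-product theorem to pass to
its centralizer. Over $\mathbb{C}$ there are no non-trivial finite unipotent
groups, so the subgroup $H$ does not arise. What we add is a short way of carrying
$H$ through such an induction.

Several ingredients are borrowed, although we prove them all. Lem.~\ref{l:count} is
standard and goes back to Ruzsa; see \cite{Helfgott,Tao}. Prop.~\ref{p:pivot} is
the irreducible case of the pivoting argument of \cite[\S3]{Helfgott} and
\cite[\S2.2]{GH}, which originates in \cite{BKT,GK}. Commutators of coset
representatives, and repeated commutation with a fixed element, both appear in
\cite[\S6]{GH}. The device of multiplying a $p$-subgroup by its conjugates until it
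becomes normal comes from \cite[\S7]{GH}.

\section{Background from additive combinatorics}\label{s:background}

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}g^{-1}xg$. The centre of $H$ is $Z(H)$,
and the centralizer of $H$ in $S$ is $\Cent_S(H)$. For a normal subgroup $L$, the
number of cosets of $L$ meeting $A$ is $|AL/L|$.

In proving either theorem we may assume that $|A_3|\leq C|A|$, and we may then
replace $A$ by $A_1$. Thus, \emph{for the rest of the paper, $G=\langle A\rangle$
is finite, $1\in A=A^{-1}$, and $|A_3|\leq C|A|$.}

\subsection{Subgroups and quotients}

\begin{lem}\label{l:count}
Let $L$ and $M$ be normal subgroups of $G$, and let $j\geq3$.
\begin{enumerate}
\item\label{i:power} $|A_j|\leq C^{j-2}|A|$.
\item\label{i:fibre} $|A|\leq |AL/L|\cdot|A_2\cap L|$.
\item\label{i:section} $|A_3L/L|\leq C^3|AL/L|$ and
$|A_j\cap L|\leq C^{j-1}|A_2\cap L|$.
\item\label{i:same} If $A_2\cap L=A_2\cap M$, then $|AL/L|=|AM/M|$.
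\end{enumerate}
\end{lem}

\begin{proof}
For each $v\in A_{j+1}$ fix a factorization $v=yz$ with $y\in A_{j-1}$ and
$z\in A_2$. Then $(v,a)\mapsto(ya,a^{-1}z)$ is an injection from
$A_{j+1}\times A$ to $A_j\times A_3$. Hence $|A_{j+1}|\leq C|A_j|$, which gives
(\ref{i:power}).

Two elements $a,b\in A$ lie in the same coset of $L$ exactly when
$a^{-1}b\in A_2\cap L$. This gives (\ref{i:fibre}) and (\ref{i:same}).

For $i\geq1$ and $i'\geq2$, each coset of $L$ meeting $A_i$ contains at least
$|A_{i'}\cap L|$ elements of $A_{i+i'}$. Therefore
\[
|A_iL/L|\cdot|A_{i'}\cap L|\leq|A_{i+i'}|\leq C^{i+i'-2}|AL/L|\cdot|A_2\cap L|.
\]
Taking $(i,i')=(3,2)$ and $(1,j)$, we obtain (\ref{i:section}).
\end{proof}

\subsection{Pivoting in a minimal normal subgroup}

\begin{prop}\label{p:pivot}
Let $V\leq Z(G')$ be a minimal normal subgroup of $G$. Suppose that
$A_j\cap V\neq\{1\}$, where $j\geq2$. Then either $V\subseteq A_{12j+48}$, or $A$
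meets fewer than $2C^{6j+23}$ cosets of $\Cent_G(V)$.
\end{prop}

\begin{proof}
Write $V$ additively. The group $G$ acts on $V$ by conjugation through $G/G'$, so
it generates a commutative ring of endomorphisms of $V$. The kernel of any element
of this ring is normal in $G$. Hence every non-zero element of the ring is a
bijection.

Let $X$ be the set of automorphisms of $V$ induced by elements of $A$, and let
$W=A_j\cap V$. Then $1\in X$, $0\in W=-W$, and $|X|$ is the number of cosets of
$\Cent_G(V)$ meeting $A$. We may assume that $|X|\geq2$. The set
\[
Q=\{\xi\in V: d\xi\in W-W\text{ for some non-zero }d\in X-X\}
\]
then contains $0$. We claim that some $\eta\in XQ+W$ satisfies
\begin{equation}\label{e:big}
|W+X\eta|>\tfrac12\min(|X||W|,|V|).
\end{equation}

\emph{Case 1: some $\eta\in XQ+W$ lies outside $Q$.} The map
$(w,x)\mapsto w+x\eta$ is then injective on $W\times X$, and \eqref{e:big} holds.

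\emph{Case 2: $XQ+W\subseteq Q$.} Here $xQ=Q$ and $Q+w=Q$ for all $x\in X$ and
$w\in W$. So $\{v\in V:Q+v=Q\}$ is a normal subgroup of $G$ containing $W$. It
must equal $V$; hence $Q=V$, and we are free to choose any $\eta\in V$. Take
$Y\subseteq X$ of size $m=\min(|X|,\lceil |V|/|W|\rceil)$. For distinct
$y,y'\in Y$ the map $y-y'$ is a bijection, so the mean of
$|(W+y\eta)\cap(W+y'\eta)|$ over $\eta\in V$ is $|W|^2/|V|$. By
inclusion-exclusion, the mean of $|W+Y\eta|$ is at least
\[
m|W|-\binom m2\frac{|W|^2}{|V|}>\frac{m|W|}{2}\geq\frac12\min(|X||W|,|V|),
\]
where we have used $(m-1)|W|<|V|$. This proves the claim.

Now write $\eta=y\xi+w$ with $y\in X$, $\xi\in Q$ and $w\in W$. Choose
$d=x_1-x_2\neq0$ with $d\xi=w_1-w_2$, where $x_i\in X$ and $w_i\in W$. For
$w'\in W$ and $x\in X$ we have
\[
d(w'+x\eta)=x_1w'-x_2w'+xyw_1-xyw_2+xx_1w-xx_2w,
\]
and each of the six terms lies in $A_{j+4}$. Since $d$ is injective, the set
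$W^*=A_{6j+24}\cap V$ has more than $\frac12\min(|X||W|,|V|)$ elements. If
$|W^*|>|V|/2$, then $V=W^*+W^*\subseteq A_{12j+48}$. Otherwise, by
Lem.~\ref{l:count}(\ref{i:section}),
\[
\tfrac12|X||W|<|W^*|\leq C^{6j+23}|A_2\cap V|\leq C^{6j+23}|W|.\qedhere
\]
\end{proof}

\section{From linear groups to abstract groups}\label{s:reduction}

We use the following classical results.
\begin{itemize}
\item (Mal'cev; see \cite[Thm.~3.6]{Wehrfritz}.) If $F$ is an algebraically closed
field, then every solvable subgroup of $\GL_r(F)$ has a normal subgroup of index
$O_r(1)$ that is conjugate to a group of upper triangular matrices.
\item (Fitting; see \cite[5.2.8]{Robinson}.) A product of finitely many nilpotent
normal subgroups of a group is nilpotent.
\end{itemize}

\begin{proof}[Proof of Thm.~\ref{t:main}, assuming Thm.~\ref{t:abstract}]
By Mal'cev's theorem, applied over the algebraic closure of $\Z/p\Z$, the group $G$
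has a normal subgroup $G_0$ of index $m=O_r(1)$ such that $G_0'$ is unipotent. Thus
$G_0'$ is a $p$-subgroup of $\GL_r(\Z/p\Z)$, and its order is $p^n$ with
$n\leq r(r-1)/2$.

The number of cosets of $G_0$ meeting $A_j$ increases strictly with $j$ until it
reaches $m$. So $A_{m-1}$ contains a set $J$ of coset representatives with
$1\in J$ (here $A_0=\{1\}$). The set $B=A_{2m}\cap G_0$ generates $G_0$, by
Schreier's argument: if $a_1\cdots a_j\in G_0$ with $a_i\in A$, and $t_i\in J$
represents $a_1\cdots a_i$, then $t_0=t_j=1$ and $a_1\cdots a_j$ is the product of
the elements $t_{i-1}a_it_i^{-1}\in B$. By Lem.~\ref{l:count},
\[
|B|\geq|A|/m,\qquad |B_3|\leq C^{6m}|A|\leq D|B|,\qquad\text{where }D=(2C)^{6m}.
\]

Apply Thm.~\ref{t:abstract} to $B$, with $D$ in place of $C$. We obtain normal
subgroups $H_0\leq S_0$ of $G_0$ and an integer $k=O_r(1)$. Put
\[
U=\prod_{t\in J}H_0^t,\qquad S=\prod_{t\in J}S_0^t.
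\]
The factors are normal in $G_0$ and run through all $G$-conjugates of $H_0$ and of
$S_0$, respectively. Hence $U\leq S$ are normal subgroups of $G$. The group $U$
lies in $G_0'$, so it is unipotent, and $U\subseteq A_{m(2mk+2m)}$. The group $S/U$
is the product of the nilpotent normal subgroups $S_0^tU/U$, so it is nilpotent by
Fitting's theorem. Finally, Lem.~\ref{l:count}(\ref{i:fibre}), applied to $B$,
gives
\[
|A_{4m}\cap S|\geq|B_2\cap S_0|\geq D^{-k}|B|\geq D^{-k-1}|A|.
\]
This proves conclusion (\ref{i:struct}).

For the last assertion of the theorem, note that $2C\leq C^3$ when $C\geq\sqrt2$.
If $A_2\neq G$, then there is some $g\in A_3\setminus A_2$. The sets $A$ and $gA$
are disjoint subsets of $A_4$, so $2|A|\leq C^2|A|$, and again $C\geq\sqrt2$.
\end{proof}

\section{Capturing a normal subgroup}\label{s:capture}

\subsection{Hypotheses}\label{s:hyp}

In this section $|G'|=p^n$ with $n\geq1$. We are given an integer $k\geq2$ and
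normal subgroups $V\leq H\leq S$ of $G$ such that
\begin{itemize}
\item $V$ is a minimal normal subgroup of $G$, and $V\leq Z(G')$;
\item $H\leq G'$ and $S/H$ is nilpotent;
\item $H\subseteq A_kV$.
\end{itemize}
In particular, $V\leq Z(H)$. We set $\ell=2^{n+2}k$.

\subsection{Elements that centralize $V$}

\begin{lem}\label{l:central}
Suppose that some element of $A_2$ centralizes $V$ but not $H$. Then
$A_\ell\cap H$ contains a non-trivial normal subgroup of $G$.
\end{lem}

\begin{proof}
We first find an element $s\in A_k$ that centralizes $V$ but not $H$, and satisfies
$[h,s]\in Z(H)$ for all $h\in H$. If $H$ is abelian, the given element will do.
Otherwise, take $s\in H$ representing a non-trivial central element of the
$p$-group $H/Z(H)$. After multiplying it by an element of $V$, we may assume that
$s\in A_k$.

The identity $[hh',s]=[h,s]^{h'}[h',s]$ shows that $h\mapsto[h,s]$ is a
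homomorphism from $H$ to $Z(H)$. Its image $P$ is a non-trivial subgroup. Its
kernel contains $V$, so every element of $P$ has the form $[h,s]$ with
$h\in A_k\cap H$. Thus $P\subseteq A_{4k}$.

Suppose that a subgroup $P\leq Z(H)$ lies in $A_j$ and is not normal in $G$. Then,
for some $a\in A$, the product $PP^a$ is a strictly larger subgroup of $Z(H)$, and
it lies in $A_{2j+2}$. After at most $n-1$ such enlargements we reach a normal
subgroup. Each enlargement doubles $j+2$, and $2^{n-1}(4k+2)\leq\ell$.
\end{proof}

\subsection{Elements that do not centralize $V$}

\begin{lem}\label{l:engel}
Suppose that some $g\in A_2\cap S$ does not centralize $V$. Then either
$A_{3\ell}\cap V\neq\{1\}$, or $A_\ell\cap H$ is a non-trivial normal subgroup
of $G$.
\end{lem}

\begin{proof}
Let $q$ be the largest power of $p$ dividing $|G|$. Then $t=g^q$ has order prime to
$p$. The fixed points of $g$ in $V$ form a normal subgroup of $G$, since $G$ acts
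on $V$ through $G/G'$; by the minimality of $V$, this subgroup is trivial. An
automorphism of $p$-power order of a non-trivial $p$-group has non-trivial fixed
points, so $t$ does not centralize $V$. In particular, some $x_0\in A$ does not
commute with $t$.

If $[x,g]=(g^x)^{-1}g$ commutes with $t$, then so does $x$. Indeed, $g^x$ commutes
with $t$, and hence so does its power $t^x$. Therefore $[x,t]=(t^x)^{-1}t$ has
order prime to $p$; as it lies in $G'$, it is trivial. It follows that none of the
elements defined by $x_{i+1}=[x_i,g]$ commutes with $t$. In particular
$x_n\neq1$. By induction $x_i\in A_{5\cdot2^i-4}$, so $x_n\in A_\ell$.

Put $M_1=G'\cap S$ and $M_{i+1}=[M_i,S]H$, so that $x_i\in M_i$ for $i\geq1$. Since
$S/H$ is nilpotent, these groups decrease strictly until they reach $H$. As
$|M_1:H|\leq p^{n-1}$, we have $M_n=H$. Thus the set $N=A_\ell\cap H$ contains the
non-trivial element $x_n$.

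Now suppose that $A_{3\ell}\cap V=\{1\}$. Any $h\in A_{2\ell}\cap H$ can be written
as $av$ with $a\in A_k$ and $v\in V$. Then $v=a^{-1}h\in A_{3\ell}$, so $v=1$ and
$h\in N$. Hence $A_{2\ell}\cap H=N$. This shows that $N$ is closed under
multiplication and under conjugation by $A$, so it is a normal subgroup of $G$.
\end{proof}

\section{The proof}\label{s:proof}

\begin{proof}[Proof of Thm.~\ref{t:abstract}]
We use induction on $n$. If $n=0$, take $H=\{1\}$ and $S=G$.

Let $n\geq1$, and let $N\leq G'$ be any non-trivial normal subgroup of $G$. By
Lem.~\ref{l:count}(\ref{i:section}), the inductive hypothesis applies to the image
of $A$ in $G/N$, with $C^3$ in place of $C$. Taking preimages, we obtain normal
subgroups $N\leq H\leq S$ of $G$ such that
\begin{equation}\label{e:ind}
H\leq G',\qquad S/H\text{ is nilpotent},\qquad H\subseteq A_kN,\qquad
|AS/S|\leq C^k,
\end{equation}
where $k\geq2$ depends only on $n$. Put $\ell=2^{n+2}k$ and $m=36\ell+48$. We prove
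the theorem with the integer $k+m$.

If some such $N$ lies in $A_m$, then $H\subseteq A_{k+m}$, and \eqref{e:ind} is the
required conclusion. So we may assume that
\begin{equation}\label{e:none}
A_m\cap G'\text{ contains no non-trivial normal subgroup of }G.
\end{equation}
Choose a minimal normal subgroup $V$ of $G$ inside the non-trivial normal subgroup
$Z(G')$. Let $H$ and $S$ be given by \eqref{e:ind} with $N=V$. The hypotheses of
\S\ref{s:hyp} now hold. Consider the normal subgroups
\[
L=\Cent_S(H)\leq M=\Cent_S(V)\leq S.
\]
The group $L$ is nilpotent, because $L\cap H$ is central in $L$ and $L/(L\cap H)$
embeds in $S/H$. We shall show that $|AL/L|\leq C^{k+m}$; the subgroups
$\{1\}\leq L$ then satisfy the theorem.

By Lem.~\ref{l:central} and \eqref{e:none}, we have $A_2\cap L=A_2\cap M$. Hence
$|AL/L|=|AM/M|$, by Lem.~\ref{l:count}(\ref{i:same}). If $A_2\cap M=A_2\cap S$,
then likewise $|AM/M|=|AS/S|\leq C^k$, and we are done.

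Otherwise some element of $A_2\cap S$ does not centralize $V$. By
Lem.~\ref{l:engel} and \eqref{e:none}, we have $A_{3\ell}\cap V\neq\{1\}$. Apply
Prop.~\ref{p:pivot} with $j=3\ell$. The alternative $V\subseteq A_m$ is excluded by
\eqref{e:none}, so $A$ meets fewer than $2C^{18\ell+23}\leq C^m$ cosets of
$\Cent_G(V)$. Since $M=S\cap\Cent_G(V)$, we conclude that
\[
|AL/L|=|AM/M|\leq|AS/S|\cdot C^m\leq C^{k+m}.\qedhere
\]
\end{proof}

\end{document}
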